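\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amsthm,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\def\e{\varepsilon}
\def\R{\mathbb R}
\def\F{{\bf F}}
\def\dd{{\bf d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\title{Nonlocal-interaction vortices for general kernels\\ and in any codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study energies of Bourgain--Brezis--Mironescu type for maps from a domain of $\R^d$ to $S^{n-1}$, $2\le n\le d$, scaled so that topological singularities have a finite cost. For every concentrating family of radial kernels we prove $\Gamma$-convergence to a multiple of the mass of integral boundaries of codimension $n$. Equi-coerciveness may fail, and we give a necessary and sufficient condition on the kernels for it to hold. For $n=2$ we also compute the limit for non-radial kernels, whose anisotropy may vary with the scale.
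\end{abstract}

\section{Introduction}
Let $\varrho_\e$ be radial probability densities on $\R^d$ that concentrate at the origin. Bourgain, Brezis and Mironescu \cite{BBM} proved that
$$\int_{\Omega\times\Omega}\frac{|u(x)-u(y)|^n}{|x-y|^n}\varrho_\e(x-y)\,dx\,dy$$
tends to a multiple of $\int_\Omega|\nabla u|^n$; see \cite{P} for $\Gamma$-convergence and non-radial kernels. For maps with values in $S^{n-1}$ this limit is infinite on a vortex, so another scaling is needed to describe topological singularities. Solci \cite{So} found it for $n=2$ and the energies
\begin{equation}\label{one}
\frac1{\e^{d+n}|\log\e|}\int_{\Omega\times\Omega}\rho\Big(\frac{x-y}\e\Big)|u(x)-u(y)|^n\,dx\,dy,
\end{equation}
with $\rho$ radial, compactly supported and bounded below near $0$. By comparison with the $XY$ model \cite{AC}, she showed that they are equi-coercive and $\Gamma$-converge to a multiple of the mass of integral $(d-2)$-currents.

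The later results that we know of concern the fractional kernel, again for $n=2$. Planar fractional Ginzburg--Landau energies are treated in \cite{ABSS}. Caselli, Freguglia and Picenni \cite{CFP1,CFP3} proved $\Gamma$-convergence and equi-coerciveness for a fractional mass, defined by minimizing Gagliardo seminorms of $S^1$-valued maps, also on manifolds. In higher codimension the corresponding theory is available for local energies \cite{ABO,CFP2}.

We treat all radial kernels and all $2\le n\le d$. The right scaling amounts to inserting a logarithm in the denominator:
\begin{equation}\label{radial}
F_\e(u)=\int_{\Omega\times\Omega}\frac{|u(x)-u(y)|^n}{|x-y|^n\,\ell(|x-y|)}\varrho_\e(x-y)\,dx\,dy,\qquad \ell(t)=\frac1n\log(1+t^{-n}).
\end{equation}
Theorem \ref{main} contains three results.
\begin{itemize}
\item With no further assumption on $\varrho_\e$, these energies $\Gamma$-converge to an explicit multiple of the mass of integral $(d-n)$-boundaries.
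\item They need not be equi-coercive. They are so if and only if the explicit condition \eqref{C} holds, and this criterion also applies to non-radial kernels.
\item For $n=2$ the limit is explicit also for non-radial kernels. It is an integral over scales of anisotropic masses.
\end{itemize}
In particular, for $n=2$ the energies \eqref{one} are covered for every integrable $\rho\ge0$, $\rho\not\equiv0$, with finite second moment. We also obtain the limit of $(1-s)^2[u]^n_{W^{s,n}}$ as $s\to1$ in every codimension $n$. This is not the higher-order quadratic energy proposed in \cite{CFP3} for $n\ge3$.

\smallskip
The results can be explained as follows. Interactions at distance $t$ see the Jacobian of $u$ mollified at scale $t$, and charge $\ell(t)\sim|\log t|$ for each unit of its mass. The energy \eqref{radial} is an average of these single-scale energies, each divided by $\ell(t)$. However, different scales need not see the same vortices. A map that covers the sphere only inside a string of width $r$ has vortices at the ends of the string, and they are invisible at scales much larger than $r$. Condition \eqref{C} says that such strings are infinitely expensive whenever a fixed share of the interactions lies on each side of $r$.

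We do not discretize. As in \cite{ABSS,CFP3}, we compare with Ginzburg--Landau energies. To keep the sharp constant when $n\ge3$, we select a mollification scale by a maximal-function argument in the spirit of Lipschitz truncation \cite{AF}. For non-radial kernels we prove a lower bound for each band of frequencies, using the ball construction \cite{J,Sa} and slicing as in \cite{JS}. Scale-by-scale estimates for defect energies appear in other settings in \cite{ABCDP,CGM}. For non-radial kernels and $n\ge3$ we characterize equi-coerciveness but do not identify the limit.

\smallskip
Section \ref{prel} collects the results that we quote and states the main theorem. Section \ref{comp} deals with compactness, and Section \ref{gamma} with the lower and upper bounds. Special kernels are discussed in Section \ref{special}.

\section{Preliminaries and statement of the main result}\label{prel}
Throughout, $2\le n\le d$ and $\Omega\subset\R^d$ is a bounded Lipschitz domain. We write $\alpha_n$ for the volume of the unit ball of $\R^n$, $\|\cdot\|_n$ for the norm of $L^n(\R^d)$, and $|X|$ for the Euclidean norm of a matrix. Constants $C,c>0$ may change from line to line.

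\subsection{Currents}
We follow the conventions of \cite{ABO}. A rectifiable current $M$ has orientation $\tau$ and mass measure $\|M\|$; we also write $\|M\|$ for its mass in $\Omega$. An integral boundary is the boundary of an integral current. We denote by $\mathcal B(\Omega)$ the set of $(d-n)$-currents of finite mass in $\Omega$ that are integral boundaries in every $U\subset\subset\Omega$.

The flat norm $\F_U(T)=\inf\{\|S\|(U):\partial S=T\hbox{ in }U\}$ is lower semicontinuous under weak convergence. We fix smooth open sets $U_k\subset\subset\Omega$ increasing to $\Omega$ and set
$$\dd(T)=\sum_k2^{-k}\min\{1,\F_{U_k}(T)\}.$$
Thus $\dd(T_j)\to0$ means that $\F_U(T_j)\to0$ for all $U\subset\subset\Omega$.

For an $\R^n$-valued map $v$ in $W^{1,n}$ or in $W^{1,n-1}\cap L^\infty$, the Jacobian $Jv=d(v_1\,dv_2\wedge\dots\wedge dv_n)$ is identified with a $(d-n)$-current $\star Jv$. Replacing one component at a time gives the standard estimate (see \cite{BN,CFP2})
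\begin{equation}\label{flat}
\F_U(\star Jv-\star Jw)\le C\|v-w\|_{L^n(U)}\big(\|\nabla v\|_{L^n(U)}+\|\nabla w\|_{L^n(U)}\big)^{n-1}.
\end{equation}

\begin{proposition}[{\cite[Section 2 and Theorem 9.6]{ABO}, \cite[Proposition 2]{AC}}]\label{poly}
{\rm(a)} For $M\in\mathcal B(\Omega)$ there are polyhedral boundaries $M_j$ in $\R^d$, of multiplicity $1$, with $\dd(M_j-M)\to0$ and $\|M_j\|(\overline\Omega)\to\|M\|(\Omega)$.

{\rm(b)} Let $M$ be a polyhedral $(d-n)$-boundary in $\R^d$ of multiplicity $1$. There exist $u\in W^{1,n-1}_{\rm loc}(\R^d;S^{n-1})$ with $\star Ju=\alpha_nM$, a finite union $S$ of $(d-n-1)$-simplices containing the boundaries of the faces of $M$, and numbers $p<1+\frac1n$, $\gamma\in(0,1)$, with the following properties. The map $u$ is locally Lipschitz outside $S\cup\spt M$, and on bounded sets
$$|\nabla u(x)|\le C\dist(x,\spt M)^{-1}+C\dist(x,S)^{-p}.$$
For each $(d-n)$-dimensional face $\Delta$ there are orthonormal coordinates $(x',x'')\in\R^n\times\R^{d-n}$, with $\Delta\subset\{x'=0\}$, in which $u=x'/|x'|$ on
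$$V_\Delta=\{x:\dist(x,\Delta)<h_\Delta(x)\},\qquad h_\Delta(x)=\gamma\min\{1,\dist(x,\partial\Delta)\}.$$
\end{proposition}
If $d=n$, then $S$ and $\partial\Delta$ are empty. Decreasing $\gamma$, we may take the sets $V_\Delta$ disjoint. In (a) it makes no difference whether $M$ is a boundary locally or globally: one can first pull $M$ back by a diffeomorphism, $C^1$-close to the identity, that maps $\overline\Omega$ into $\Omega$.

\subsection{Local energies}
We use the following special case of \cite[Theorem 1.1]{ABO}, in which the potential term is negligible and $\delta_j$ is the size of the core.

\begin{theorem}\label{ABO}
Let $U\subset\R^d$ be bounded, open and Lipschitz, and let $\delta_j\to0$. Suppose that $w_j\in W^{1,n}(U;\R^n)$ satisfy $|w_j|\le1$, $\int_U|\nabla w_j|^n\le C|\log\delta_j|$ and $|\{|w_j|\ne1\}|=o(\delta_j^n|\log\delta_j|)$. Then, along a subsequence, $\F_U(\star Jw_j-\alpha_nM)\to0$ for an integral boundary $M$ in $U$, and
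$$\liminf_j\frac1{|\log\delta_j|}\int_U|\nabla w_j|^n\,dx\ge n\alpha_n(n-1)^{n/2}\|M\|(U).$$
\end{theorem}

\begin{lemma}[ball construction \cite{J,Sa}, {\cite[Chapter 4]{SS}}]\label{balls}
Let $V\subset\R^2$ be open, and let $w\colon V\to\R^2$ be Lipschitz with $|w|=1$ outside finitely many closed discs of total radius at most $r_0$. For $r>r_0$ these discs can be covered by finitely many disjoint closed discs $B_i$, of total radius at most $r$, such that
$$\int_{B_i}|\nabla w|^2\ge2\pi|\deg(w,\partial B_i)|\log\frac r{2r_0}\qquad\hbox{whenever }B_i\subset V.$$
\end{lemma}

\subsection{The kernels and a notion of convergence}
We describe a kernel by a distribution of scales, a profile and a weight.
\begin{itemize}
\item[(H1)] $P_\e$ are Borel probability measures on $(0,\infty)$ with $P_\e((r,\infty))\to0$ for all $r>0$.
\item[(H2)] $\beta$ is either the uniform probability measure on $S^{d-1}$, or $\rho(\xi)\,d\xi$ with $\rho\ge0$ and $0<\int\rho(\xi)(1+|\xi|)^n\,d\xi<\infty$.
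\item[(H3)] $a_\e(t,\xi)$ are Borel functions with $c\le a_\e\le C$.
\end{itemize}
Let $\ell$ be as in \eqref{radial}, and set $d\nu_\e=dP_\e/\ell$ and $m_\e(r)=\nu_\e((0,r])$. For $u\in L^1(\Omega;S^{n-1})$ we define
$$D_{t,\xi}(u)=\int_{\Omega\cap(\Omega-t\xi)}\frac{|u(x+t\xi)-u(x)|^n}{t^n}\,dx,\qquad G_t(u)=\int D_{t,\xi}(u)\,d\beta(\xi),$$
\begin{equation}\label{F}
F_\e(u)=\int_0^\infty\!\!\int a_\e(t,\xi)D_{t,\xi}(u)\,d\beta(\xi)\,d\nu_\e(t).
\end{equation}
We write $G_t(g;\R^d)$ and $F_\e(g;\R^d)$ when $\Omega$ is replaced by $\R^d$.

We obtain \eqref{radial} when $\beta$ is uniform, $a_\e=1$ and $P_\e$ is the law of $|h|$ under $\varrho_\e(h)\,dh$. We obtain \eqref{one}, up to a factor tending to $1$, when $\beta=\rho\,d\xi$, $a_\e=1$ and $P_\e=\delta_\e$. By (H1) and the behaviour of $\ell$ at $0$ and $\infty$,
\begin{equation}\label{mass}
\int\min\{1,t^{-n}\}\,d\nu_\e\to0,\qquad 1\ge\int_0^1m_\e(r)\frac{dr}r=\int_{(0,1]}|\log t|\,d\nu_\e\to1.
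\end{equation}
In particular $m_\e(1)\to0$.

Fix a probability density $\eta\in C_c^\infty(B_1)$, and put $\eta_t=t^{-d}\eta(\cdot/t)$ and $J_tu=\star J(u*\eta_t)$. Here $u$ is extended by $0$ outside $\Omega$.

\begin{definition}[Convergence]\label{conv}
We say that $u_\e$ converges to the current $M$ if
$$\int\dd(J_tu_\e-\alpha_nM)\,dP_\e(t)\to0.$$
\end{definition}
For sequences of bounded energy this is the convergence of \cite{So} in the case \eqref{one}. For fractional seminorms it is the local flat convergence of the distributional Jacobians. See Remark \ref{indep} and Section \ref{special}.

\subsection{The main result}
The cost of a string of width $r$ is measured by
$$\sigma_\e(r)=r^{n-1}\int\max\{t,r\}^{-n}\,d\nu_\e(t).$$
For $\theta\in(0,\frac12)$ let $I_\e^\theta=\{r:P_\e((0,r])\ge\theta,\ P_\e([r,\infty))\ge\theta\}$. This is a compact interval with $P_\e(I_\e^\theta)\ge1-2\theta$, and $\max I^\theta_\e\to0$. Our condition is
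\begin{equation}\tag{C}\label{C}
\lim_{\e\to0}\ \min_{r\in I_\e^\theta}\sigma_\e(r)=+\infty\qquad\hbox{for all }\theta\in(0,\tfrac12).
\end{equation}

We identify the limit in two cases.

\smallskip\noindent{\em The isotropic case:} $a_\e=1$ and $\beta$ is rotation invariant. We let $\Psi$ be the constant
\begin{equation}\label{kappa}
\kappa=n\alpha_n\int(\xi_1^2+\dots+\xi_{n-1}^2)^{n/2}\,d\beta(\xi).
\end{equation}

\noindent{\em The anisotropic case:} $n=2$. For a positive semidefinite matrix $A$ and a unit simple $(d-2)$-vector $\tau$, let $\psi_A(\tau)=2\pi\sqrt{\det(A|_{\tau^\perp})}$. Here $A|_{\tau^\perp}$ is the restriction of the quadratic form to the plane orthogonal to $\tau$. Set
$$A_\e(r)=\int_{(0,r]}\int a_\e(t,\xi)\,\xi\otimes\xi\,d\beta(\xi)\,d\nu_\e(t),\qquad\Psi_\e(\tau)=\int_0^1\psi_{A_\e(r)}(\tau)\frac{dr}r.$$
The matrices $A_\e(r)$ increase with $r$, and $c\,m_\e(r)I\le A_\e(r)\le C\,m_\e(r)I$. Hence the $\Psi_\e$ are bounded and equi-Lipschitz. We assume that $\Psi_\e\to\Psi$ uniformly, which is always true along a subsequence.

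\begin{theorem}[Compactness and $\Gamma$-convergence]\label{main}
Assume {\rm(H1)--(H3)}.
\begin{itemize}
\item[\rm(i)] {\rm(equi-coerciveness)} Condition \eqref{C} holds if and only if, for all $\e_j\to0$, every sequence $u_j$ with $\sup_jF_{\e_j}(u_j)<\infty$ has a subsequence converging to some $M\in\mathcal B(\Omega)$.
\end{itemize}
In the isotropic and in the anisotropic case, whether or not \eqref{C} holds, we also have:
\begin{itemize}
\item[\rm(ii)] {\rm(lower bound)} If $u_\e$ converges to $M$ and $\liminf_\e F_\e(u_\e)<\infty$, then $M\in\mathcal B(\Omega)$ and
$$\liminf_{\e\to0}F_\e(u_\e)\ge\int_\Omega\Psi(\tau)\,d\|M\|.$$
\item[\rm(iii)] {\rm(upper bound)} For every $M\in\mathcal B(\Omega)$ there are $u_\e$ converging to $M$ with
$$\lim_{\e\to0}F_\e(u_\e)=\int_\Omega\Psi(\tau)\,d\|M\|.$$
\end{itemize}
\end{theorem}

\section{The compactness result}\label{comp}
We first reduce to maps defined on $\R^d$. Given $U\subset\subset\Omega$, take $\chi\in C_c^\infty(\Omega;[0,1])$ equal to $1$ near $\overline U$. We call $g=\chi u$ the {\em localization} of $u$. Then $J_tg=J_tu$ in $U$ for small $t$, and
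$$|g(x)-g(y)|\le\min\{\chi(x),\chi(y)\}|u(x)-u(y)|+|\chi(x)-\chi(y)|.$$
Minkowski's inequality and \eqref{mass} give, uniformly in $u$,
\begin{equation}\label{loc}
G_t(g;\R^d)^{1/n}\le G_t(u)^{1/n}+C\min\{1,1/t\},\qquad F_\e(g;\R^d)^{1/n}\le F_\e(u)^{1/n}+o(1).
\end{equation}

For $g\in L^n(\R^d;\R^n)$ we write $g_t=g*\eta_t$ and
$$\omega(t)=\sup_{|h|\le t}\|g(\cdot+h)-g\|_n,\qquad\Theta(t)=(\omega(t)/t)^n.$$
Since $\omega$ is nondecreasing and subadditive,
\begin{equation}\label{quasi}
\Theta(s)\le2^n\max\{1,(t/s)^n\}\,\Theta(t)\qquad\hbox{for all }s,t>0.
\end{equation}

\begin{lemma}\label{basic}
For all $t>0$ and $0<r<R$,
\begin{gather}
c\,\Theta(t)\le G_t(g;\R^d)\le C\,\Theta(t),\label{equiv}\\
t^{-1}\|g_t-g\|_n+\|\nabla g_t\|_n+\|\partial_tg_t\|_n+t\|\nabla^2g_t\|_n\le C\,\Theta(t)^{1/n},\label{moll}\\
\F_U(J_rg-J_Rg)\le C\int_r^R\Theta(s)\,ds.\label{homot}
\end{gather}
\end{lemma}
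\begin{proof}
Let $N(h)=\|g(\cdot+h)-g\|_n$, which is even and subadditive. The upper bound in \eqref{equiv} follows from $N(t\xi)\le(1+|\xi|)\omega(t)$.

For the lower bound, the image of $\beta\otimes\beta$ under $(\xi,\xi')\mapsto\xi-\xi'$ dominates $c\,dh$ on some ball $B_b$. Indeed, for the uniform measure its density is $c|h|^{-1}(4-|h|^2)^{(d-3)/2}$ on $B_2$. For $\beta=\rho\,d\xi$ it dominates the autocorrelation of $\min\{\rho,1\}$, which is continuous and positive at $0$. Therefore the mean of $N$ on $B_{bt}$ is at most
$$C\int N(t\xi)\,d\beta(\xi)\le Ct\,G_t(g;\R^d)^{1/n}.$$
For $|h|\le bt$ we average $N(h)\le N(h/2+z)+N(h/2-z)$ over $z\in B_{bt/2}$. This bounds $\omega(bt)$, and hence $\omega(t)$, by $Ct\,G_t(g;\R^d)^{1/n}$.

Each function in \eqref{moll} has the form $t^{-1}\int(g(\cdot-tz)-g)\zeta(z)\,dz$ with a fixed $\zeta\in C_c^\infty(B_1)$, which proves \eqref{moll}. Finally, \eqref{homot} follows by applying \eqref{flat} and \eqref{moll} on finer and finer partitions of $[r,R]$.
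\end{proof}

If $\Theta$ is integrable near $0$, then $J_0g=\lim_{t\to0}J_tg$ exists and \eqref{homot} also holds for $r=0$. For $g\in W^{1,n-1}\cap L^\infty$ we have $J_0g=\star Jg$.

\begin{remark}[Independence from the regularization]\label{indep}\rm
Suppose that $t^{-1}\|\tilde g-g\|_n+\|\nabla\tilde g\|_n\le C\Theta(t)^{1/n}$. Then \eqref{flat} gives $\F_U(\star J\tilde g-J_tg)\le Ct\,\Theta(t)$. This applies to the convolution of $g$ at scale $t$ with any Schwartz function of integral $1$. By Jensen's inequality it also applies to the piecewise-affine interpolation of the averages of $g$ on cubes of side $t$, which is used in \cite{So}. For small $r$,
$$\int_{(0,r]}t\,\Theta(t)\,dP_\e\le Cr\ell(r)F_\e(g;\R^d),$$
so all these choices give the same convergence for sequences of bounded energy.
\end{remark}

Next we analyze a single scale. For $n\times d$ matrices $X$ let $f(X)=\int|X\xi|^n\,d\beta(\xi)$, and set
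$$c_\beta=\min\{f(X):|X|=1,\ {\rm rank}\,X\le n-1\}>0,\qquad\kappa_\beta=n\alpha_n(n-1)^{n/2}c_\beta.$$
If $\beta$ is rotation invariant and ${\rm rank}\,X\le n-1$, then $f(X)=\int(\sum_{i<n}s_i\xi_i^2)^{n/2}d\beta$, where the $s_i$ are the squared singular values of $X$. This expression is convex and symmetric in the $s_i$. It is therefore minimal when they are equal, and so $\kappa_\beta=\kappa$.

\begin{proposition}[One scale]\label{single}
Let $t_j\to0$, and let $u_j\in L^1(\Omega;S^{n-1})$ satisfy $G_{t_j}(u_j)\le C|\log t_j|$. Then, along a subsequence, $\dd(J_{t_j}u_j-\alpha_nM)\to0$ for some $M\in\mathcal B(\Omega)$, and
$$\liminf_j\frac{G_{t_j}(u_j)}{|\log t_j|}\ge\kappa_\beta\|M\|.$$
\end{proposition}
\begin{proof}
By a diagonal argument it suffices to work in a fixed $U=U_k$. We drop the index $j$, let $g$ be the localization of $u$, and set
$$\lambda=|\log t|,\qquad\theta=(\log\lambda)^{-1/(2n)}.$$
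By \eqref{loc}, \eqref{equiv} and \eqref{quasi}, $\Theta(s)\le C\lambda$ for all $s\ge t$.

\smallskip\noindent{\em Step 1: a scale at which the cores are negligible.}
Let $H=|g-g_t|/t+|\nabla g_t|$, so that $\|H\|_n^n\le C\lambda$, and let $H^*$ be its maximal function. Take $x\in U$ and $t\le\delta\le\lambda^2t$. Let $y_0$ be the mean of $g_t$ on $B_\delta(x)$. Since $|g|=1$ on this ball, Poincar\'e's inequality gives
$$1-|g_\delta(x)|\le\frac C{\delta^d}\int_{B_\delta(x)}|g-y_0|\le\frac C{\delta^d}\int_{B_\delta(x)}\big(|g-g_t|+\delta|\nabla g_t|\big)\le C\delta H^*(x).$$
Thus $E_\delta=\{x\in U:|g_\delta(x)|<1-\theta\}$ is contained in $\{H^*>c\theta/\delta\}$. By the maximal theorem,
$$\int_{\lambda t}^{\lambda^2t}\frac{|E_\delta|}{\delta^n}\frac{d\delta}\delta\le C\theta^{-n}\int_0^\infty s^{n-1}|\{H^*>s\}|\,ds\le C\theta^{-n}\lambda.$$
We can therefore choose $\delta\in[\lambda t,\lambda^2t]$ with
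\begin{equation}\label{core}
\delta^{-n}|E_\delta|\le C\lambda(\log\lambda)^{-1/2}=o(\lambda).
\end{equation}
Note that $|\log\delta|/\lambda\to1$.

\smallskip\noindent{\em Step 2: from differences to gradients.}
By Taylor's formula and \eqref{moll},
\begin{align*}
\|t^{-1}(g_\delta(\cdot+t\xi)-g_\delta)-\nabla g_\delta\,\xi\|_n&\le\min\{2|\xi|\,\|\nabla g_\delta\|_n,\ t|\xi|^2\|\nabla^2g_\delta\|_n\}\\
&\le C\lambda^{1/n}|\xi|\min\{1,|\xi|/\lambda\}.
\end{align*}
The norm of the right-hand side in $L^n(\beta)$ is $o(\lambda^{1/n})$, by dominated convergence. Convolution does not increase $G_t(\cdot\,;\R^d)$, so \eqref{loc} yields
\begin{equation}\label{taylor}
\int_{\R^d}f(\nabla g_\delta)\,dx\le G_t(u)+o(\lambda).
\end{equation}

\noindent{\em Step 3: projection on the sphere.}
Let $w=g_\delta/\max\{|g_\delta|,1-\theta\}$. On $U\setminus E_\delta$ we have $|w|=1$. Almost everywhere on this set $\nabla w$ has rank at most $n-1$, and $|\nabla w\,\xi|\le(1-\theta)^{-1}|\nabla g_\delta\,\xi|$ for all $\xi$. On $E_\delta$ we have $|\nabla w|\le C/\delta$. By \eqref{core} and \eqref{taylor},
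$$c_\beta\int_U|\nabla w|^n\,dx\le G_t(u)+o(\lambda).$$
Moreover $|w-g_\delta|\le1-|g_\delta|\le|g-g_\delta|$ in $U$. Hence \eqref{flat}, \eqref{moll} and \eqref{homot} give $\F_U(\star Jw-J_tu)\le C\delta\lambda\to0$. We conclude by applying Theorem \ref{ABO} to $w$.
\end{proof}

It remains to compare different scales.

\begin{lemma}[Change of scale]\label{scales}
For $0\le r<R$ and $\sigma_*=\inf_{(r,R)}\sigma_\e$,
$$\sigma_*\,\F_U(J_rg-J_Rg)\le C\sigma_*\int_r^R\Theta(s)\,ds\le CF_\e(g;\R^d).$$
Here we assume $\sigma_*>0$ and $F_\e(g;\R^d)<\infty$.
\end{lemma}
\begin{proof}
We use a representation familiar from real interpolation \cite[Section 5.4]{BL}. By \eqref{quasi}, the function $Q(y)=\omega(y^{1/n})^n$ satisfies $Q(y)\le2^n\max\{1,y/x\}Q(x)$. Hence the concave function $\tilde Q(y)=\inf_{x>0}(1+y/x)Q(x)$ satisfies $2^{-n}Q\le\tilde Q\le2Q$. It is bounded and vanishes at $0^+$, so it is the integral of $\min\{y,x\}$ against the positive measure $-\tilde Q''(dx)$. It follows that, for some positive measure $\mu$,
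$$c\,\Theta(s)\le\int k_z(s)\,d\mu(z)\le C\,\Theta(s),\qquad k_z(s)=\max\{s,z\}^{-n}.$$
By \eqref{equiv} and \eqref{homot}, it is enough to show that
$$\sigma_*\int_r^Rk_z\,ds\le2\int k_z\,d\nu_\e\qquad\hbox{for all }z>0.$$
If $z\in[r,R]$, this holds because $\int_0^\infty k_z\,ds\le2z^{1-n}$ and $\int k_z\,d\nu_\e=z^{1-n}\sigma_\e(z)$. If $z<r$, then $k_z\ge k_r$, with equality on $[r,R]$. If $z>R$, then $k_z\ge(R/z)^nk_R$, again with equality on $[r,R]$. So both cases reduce to the first one.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}(i)}]
(a) {\em Sufficiency of \eqref{C}.}
Let $F_\e(u_\e)\le C$ along a sequence. Since $P_\e(I_\e^{1/4})\ge\frac12$, there is $t_\e\in I_\e^{1/4}$ with $G_{t_\e}(u_\e)\le C\ell(t_\e)$. Proposition \ref{single} gives a subsequence and $M\in\mathcal B(\Omega)$ with $\dd(J_{t_\e}u_\e-\alpha_nM)\to0$. For $\theta\le\frac14$ and $U\subset\subset\Omega$, Lemma \ref{scales} and \eqref{loc} give
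$$\sup_{t\in I_\e^\theta}\F_U(J_tu_\e-J_{t_\e}u_\e)\le\frac C{\min_{I_\e^\theta}\sigma_\e}\to0.$$
Hence $\limsup_\e\int\dd(J_tu_\e-\alpha_nM)\,dP_\e\le2\theta$, and $\theta$ is arbitrary.

\smallskip\noindent(b) {\em Necessity of \eqref{C}.}
Suppose that, for some $\theta$ and along a sequence, there are $r=r_\e\in I_\e^\theta$ with $\sigma_\e(r)\le C$. Then $r\to0$. With $L=r^{-1/(2n)}$ we have
$$P_\e([r/L,Lr])\le\ell(r/L)\,L^nr\,\sigma_\e(r)\to0.$$
So each of the intervals $(0,r/L)$ and $(Lr,\infty)$ has probability at least $\theta-o(1)$.

We use the dipole construction of \cite{BCL,ABO0}. Write $x=(y,z)\in\R^{n-1}\times\R^{d-n+1}$. After a translation, $\{0\}\times\overline B_R\subset\Omega$ for some $R>0$; let $\Sigma=\{0\}\times\partial B_R$. Fix a smooth map $\phi\colon\R^{n-1}\to S^{n-1}$ of degree one, equal to a constant $e$ for $|y|\ge1$. Define
$$u_\e(y,z)=\phi\Big(\frac y{\min\{r,R-|z|\}}\Big)\ \hbox{ if }|z|<R,\qquad u_\e(y,z)=e\ \hbox{ otherwise}.$$
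Then $u_\e\in W^{1,n-1}_{\rm loc}$ is locally Lipschitz outside $\Sigma$, and $\star Ju_\e=\alpha_n[\Sigma]$ for a suitable orientation.

The map $g=u_\e-e$ is supported in a set of measure at most $Cr^{n-1}$, on which $|\nabla g|\le C/r+C/\dist(x,\Sigma)$. The $2t$-neighbourhood of $\Sigma$ has measure at most $Ct^n$. Estimating differences by $2$ in that neighbourhood, and by the gradient outside it, we get the first of the bounds
$$\Theta(t)\le C\big(r^{-1}+\ell(t)\big)\ \hbox{ for }t\le r,\qquad\Theta(t)\le Cr^{n-1}t^{-n}\ \hbox{ for }t\ge r.$$
The second follows from the size of the support. Thus $F_\e(u_\e)\le C(\sigma_\e(r)+1)\le C$.

By \eqref{flat}, $\F_U(J_sg)\to0$ as $s\to\infty$. Therefore \eqref{homot} gives
\begin{align*}
\F_U(J_tg-\alpha_n[\Sigma])&\le C\int_0^{r/L}\Theta\,ds\to0&&\hbox{for }t<r/L,\\
\F_U(J_tg)&\le C\int_{Lr}^\infty\Theta\,ds\to0&&\hbox{for }t>Lr.
\end{align*}
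For $t<\dist(U,\partial\Omega)$ we have $J_tg=J_tu_\e$ in $U$. The limit of any subsequence would then have to equal both $[\Sigma]$ and $0$. So no subsequence converges.
\end{proof}

\section{Proof of the $\Gamma$-convergence result}\label{gamma}
In the isotropic case the lower bound follows by selecting one scale. In the anisotropic case we have to estimate each range of scales separately, and we use the next lemma. For $v$ with values in $\R^2$ we write $|\nabla v|_A^2=\sum_{k=1}^2\langle A\nabla v^k,\nabla v^k\rangle$.

\begin{lemma}[Energy between two scales]\label{band}
Let $n=2$, $\gamma\in(0,1)$, $\delta_j\to0$ and $\lambda_j=|\log\delta_j|$. Let $U$ be bounded and open, and let $v_j,\bar v_j\in C^1(U;\R^2)$ satisfy
$$|\nabla v_j|\le C\delta_j^{-1},\qquad|\nabla\bar v_j|\le C\delta_j^{-\gamma},\qquad\int_U|\nabla v_j|^2+\delta_j^{-2}(1-|v_j|)^2\,dx\le C\lambda_j.$$
If $\star Jv_j\to\pi M$ weakly in $U$, with $M$ rectifiable, then for every positive definite $A$
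$$\liminf_j\frac1{\lambda_j}\int_U|\nabla(v_j-\bar v_j)|_A^2\,dx\ge(1-\gamma)\int_U\psi_A(\tau)\,d\|M\|.$$
\end{lemma}
\begin{proof}
The change of variables $x=A^{1/2}y$ reduces the claim to $A=I$. Indeed, it multiplies volumes by $\det A^{-1/2}$, and areas tangent to $\tau$ by $\det A^{-1/2}\sqrt{\det(A|_{\tau^\perp})}$.

We drop $j$. We may assume that the lower limit is a finite limit, and that $\lambda^{-1}|\nabla(v-\bar v)|^2dx$ converges weakly$^*$ to a measure $\mu$ on $U$. Fix $\theta\in(0,\frac12)$ and set $w=v/\max\{|v|,1-\theta\}$. Then $|w|\le1$, $|\nabla w|\le(1-\theta)^{-1}|\nabla v|$ and $|w-v|\le|1-|v||$. By \eqref{flat}, $\star Jw\to\pi M$ weakly.

Fix orthonormal coordinates $(y,z)\in\R^2\times\R^{d-2}$, a function $\varphi\in C_c^\infty(U)$, and an open set $U'$ with $\spt\varphi\subset U'\subset\subset U$. Denoting slices by a subscript $z$, put
$$e(z)=\int_{U_z}|\nabla v|^2+\delta^{-2}(1-|v|)^2\,dy,\qquad b(z)=\int_{U_z}\varphi\det\nabla_yw\,dy.$$
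Then $|\int b\,dz|\to\pi|M(\varphi\,dz)|$. An integration by parts gives $|b(z)|\le Ce(z)^{1/2}$. So the slices with $e(z)>\lambda^4$ contribute at most $C\lambda^{-2}\int e\,dz\le C/\lambda$ to $\int|b|\,dz$.

Suppose now that $e(z)\le\lambda^4$. Each point of $U'_z$ where $|v|\le1-\theta$ is the centre of a disc of radius $c\delta$ on which $|v|\le1-\theta/2$. Such a disc contributes at least $c$ to $e(z)$. By Vitali's lemma, these points are covered by finitely many discs of total radius at most $C\lambda^4\delta$. We apply Lemma \ref{balls} in $U'_z$ with $r=\delta^\gamma$, and keep the discs $B_i$ that meet $\spt\varphi$. For small $\delta$ they lie in $U'_z$. With $d_i=\deg(w,\partial B_i)$ we have
$$\int_{B_i}\det\nabla_yw\,dy=\pi d_i,\qquad\int_{B_i}|\nabla w|^2\,dy\ge2\pi|d_i|\lambda',\qquad\lambda'=(1-\gamma)\lambda-C\log\lambda.$$
Outside these discs $\varphi\det\nabla_yw=0$ almost everywhere, and $\varphi$ oscillates by at most $Cr$ on each of them. Therefore
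$$2\lambda'|b(z)|\le\int_{\bigcup B_i}|\varphi||\nabla w|^2\,dy+Cr\lambda^5.$$
Since $|\bigcup B_i|\le\pi\delta^{2\gamma}$, we have $\int_{\bigcup B_i}|\nabla\bar v|^2\,dy\le C$. By Young's inequality,
$$2\lambda'|b(z)|\le\frac{1+\theta}{(1-\theta)^2}\int_{U_z}|\varphi||\nabla(v-\bar v)|^2\,dy+C,$$
where $C$ may depend on $\theta$ and $\varphi$. We integrate in $z$, divide by $\lambda$, and let first $j\to\infty$ and then $\theta\to0$. This gives
$$2\pi(1-\gamma)|M(\varphi\,dz)|\le\int|\varphi|\,d\mu.$$
Hence $\mu\ge2\pi(1-\gamma)|\langle\tau,\tau_0\rangle|\,\|M\|$ as measures, for every unit simple $(d-2)$-vector $\tau_0$. Taking the supremum over a countable dense set of $\tau_0$, we obtain $\mu\ge2\pi(1-\gamma)\|M\|$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}(ii)} (lower bound)]
We may assume that $F_\e(u_\e)$ has a finite limit. By (H1) and Definition \ref{conv}, there are Borel sets $T_\e$ with
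$$P_\e(T_\e)\to1,\qquad\sup_{t\in T_\e}\big(t+\dd(J_tu_\e-\alpha_nM)\big)\to0.$$
Choose $t_\e\in T_\e$ such that
$$\frac{G_{t_\e}(u_\e)}{\ell(t_\e)}\le\frac1{P_\e(T_\e)}\int G_t(u_\e)\,d\nu_\e(t).$$
The right-hand side is bounded, so Proposition \ref{single} shows that $M\in\mathcal B(\Omega)$.

\smallskip\noindent(a) {\em The isotropic case.} The last integral equals $F_\e(u_\e)$ and $\kappa_\beta=\kappa$. The claim follows from Proposition \ref{single}.

\smallskip\noindent(b) {\em The anisotropic case.} Fix $U\subset\subset\Omega$, $q>1$ and $K>1$, and let $g$ be the localization of $u_\e$. For $i\ge0$ set
$$r_i=\exp(-q^i),\quad L_i=\log\frac{r_i}{r_{i+1}}=q^{i+1}-q^i,\quad A_i=A_\e(r_{i+2}),\quad m_i=m_\e(r_{i+2}).$$

\noindent{\em Step 1: splitting into bands.} By Plancherel's theorem, $F_\e(g;\R^d)=\int Y_\e(k)|\hat g(k)|^2dk$, where
$$Y_\e(k)=\int\!\!\int a_\e(t,\xi)\,\frac{2(1-\cos(t\langle k,\xi\rangle))}{t^2}\,d\beta(\xi)\,d\nu_\e(t).$$
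The inner integral differs from $\int a_\e\langle k,\xi\rangle^2d\beta\ge c|k|^2$ by at most $C|k|^2\int|\xi|^2\min\{1,t^2|k|^2|\xi|^2\}\,d\beta$. Since $r_{i+2}/r_{i+1}\to0$, there is $i_0$, independent of $\e$, such that
$$Y_\e(k)\ge q^{-1}\langle A_ik,k\rangle\qquad\hbox{for }i\ge i_0,\ |k|\le1/r_{i+1}.$$
Let $\phi\in C_c^\infty(B_1;[0,1])$ be radial and nonincreasing, with $\phi(0)=1$. Define $v_i$ by $\hat v_i(k)=\phi(r_ik)\hat g(k)$. The multipliers $\phi(r_{i+1}k)-\phi(r_ik)$ are nonnegative and their sum is at most $1$. So the sum of their squares is at most $1$, and
\begin{equation}\label{split}
F_\e(g;\R^d)\ge q^{-1}\sum_{i\ge i_0}\int_U|\nabla(v_{i+1}-v_i)|^2_{A_i}\,dx.
\end{equation}

\noindent{\em Step 2: good bands.} Let $T'_\e=\{t\in T_\e:\Theta(t)\le K\ell(t)\}$. By \eqref{loc} and \eqref{equiv}, $P_\e(T'_\e)\ge1-C/K-o(1)$, with $C$ independent of $K$. Call $i$ {\em good} if there is $t\in T'_\e$ with $t\le r_{i+1}$ and $\ell(t)\le Kq^i$, and {\em bad} otherwise. Good indices tend to infinity uniformly as $\e\to0$, because $\sup T_\e\to0$.

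Consider any sequence of good indices as $\e\to0$, and put $\delta=r_{i+1}$. By \eqref{quasi}, $\Theta(s)\le4K^2|\log\delta|$ for all $s\ge t$. By \eqref{homot} and Remark \ref{indep},
$$\F_U(\star Jv_{i+1}-J_tg)\le CK^2\delta|\log\delta|\to0,$$
so $\star Jv_{i+1}\to\pi M$ in $U$. We also have $\|\nabla v_i\|_\infty\le C/r_i$ and $\delta^{-2}\|v_{i+1}-g\|_2^2+\|\nabla v_{i+1}\|_2^2\le C\Theta(\delta)$, while $|g|=1$ in $U$. Thus Lemma \ref{band} applies to $v_{i+1}$ and $v_i$, with $\gamma=1/q$ and $(1-\gamma)|\log\delta|=L_i$.

When $m_i>0$, the matrices $A_i/m_i$ lie in a fixed compact set of positive definite matrices. Arguing along subsequences on which they converge, we obtain, uniformly over good $i$,
\begin{equation}\label{good}
\int_U|\nabla(v_{i+1}-v_i)|^2_{A_i}\,dx\ge L_i\Big(\int_U\psi_{A_i}(\tau)\,d\|M\|-o(1)\,m_i\Big).
\end{equation}

\noindent{\em Step 3: summation.} Since $m_\e$ and $A_\e$ are monotone and $L_i=q^{-2}L_{i+2}$, \eqref{mass} gives
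$$\sum_iL_im_i\le1,\qquad\sum_iL_i\psi_{A_i}\ge q^{-2}\int_0^{r_2}\psi_{A_\e(r)}\frac{dr}r=q^{-2}\Psi_\e-o(1).$$
For the bad indices, Fubini's theorem gives
$$\sum_{i\ \rm bad}L_im_i=\int\frac1{\ell(t)}\sum_{i\ {\rm bad},\ r_{i+2}\ge t}L_i\ dP_\e(t).$$
The inner sum is always at most $\ell(t)$. If $t\in T'_\e$, it only involves indices with $q^i<\ell(t)/K$, so it is at most $q\ell(t)/K$. Hence $\sum_{i\ \rm bad}L_im_i\le C/K+o(1)$.

Recall that $\psi_{A_i}\le Cm_i$. Combining these estimates with \eqref{loc}, \eqref{split} and \eqref{good}, we get
$$\lim_\e F_\e(u_\e)\ge q^{-3}\int_U\Psi(\tau)\,d\|M\|-\frac CK\|M\|.$$
We conclude by letting $K\to\infty$, $q\to1$ and $U\uparrow\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}(iii)} (upper bound)]
By (ii) we only need to bound the upper limit. We use Proposition \ref{poly}(a), Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP} and a diagonal argument. It is then enough to consider a polyhedral boundary $M$ of multiplicity $1$ and, for each large $R$, to find $u_\e$ converging to $M$ with
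\begin{equation}\label{goal}
\limsup_\e F_\e(u_\e)\le\int_{\overline\Omega}\Psi(\tau)\,d\|M\|+\frac C{\log R},
\end{equation}
where $C$ is independent of $R$. Let $u$, $S$ and $V_\Delta$ be as in Proposition \ref{poly}(b), and let $V'_\Delta=\{\dist(x,\Delta)<h_\Delta/2\}$. In $V_\Delta$ we have $x''\in\Delta$ and $\dist(x,\Delta)=|x'|$. Put
$$f_\e(r,X)=\int_{(0,r]}\int a_\e(t,\xi)|X\xi|^n\,d\beta(\xi)\,d\nu_\e(t)\le Cm_\e(r)|X|^n.$$

\noindent{\em Step 1: the profile near a face.} We construct $u_\e$ so that on $V'_\Delta$ it equals a map $v_\Delta(x')$ with $|\nabla v_\Delta|\le C/|x'|$ and
\begin{equation}\label{profile}
\limsup_\e\int_{|x'|<1}f_\e(|x'|,\nabla v_\Delta)\,dx'\le\Psi(\tau_\Delta)+\frac C{\log R}.
\end{equation}
In the isotropic case we take $u_\e=u$ and $v_\Delta=x'/|x'|$. The integral equals $\kappa\int_0^1m_\e(r)\,dr/r\le\kappa$.

In the anisotropic case $f_\e(r,X)=|X|^2_{A_\e(r)}$. We identify $S^1$ with the unit complex numbers and write $x'=re^{i\vartheta}$. For $j\ge0$ let $Q_j$ be the restriction of $A_\e(R^{-j})$ to the $x'$-plane. If $Q_j\ne0$, define $p_j(\vartheta)\in(-\frac\pi2,\frac\pi2)$ by
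$$\frac{Q_j^{-1/2}x'}{|Q_j^{-1/2}x'|}=e^{i(\vartheta+p_j(\vartheta))};$$
otherwise let $p_j=0$. The eccentricity of $Q_j$ is uniformly bounded, so $|p_j'|\le C$. For this map $|\nabla\cdot|^2_{Q_j}=|Q_j^{-1/2}x'|^{-2}$, whose integral on the unit circle is $2\pi\sqrt{\det Q_j}$. For $R^{-j-1}<r\le R^{-j}$ set
$$p_\Delta(x')=\min\{1,\ \log(R^{-j}/r),\ \log(R^{j+1}r)\}\,p_j(\vartheta),\qquad v_\Delta=e^{i(\vartheta+p_\Delta)}.$$
On this annulus $A_\e(r)\le A_\e(R^{-j})$. Moreover $p_\Delta=p_j$ except on two annuli of logarithmic width $1$. Its contribution to \eqref{profile} is therefore at most
$$\psi_{A_\e(R^{-j})}(\tau_\Delta)\log R+Cm_\e(R^{-j}).$$
By monotonicity and \eqref{mass}, the sum over $j\ge1$ is at most $\Psi_\e(\tau_\Delta)+C/\log R$. The term $j=0$ tends to $0$. This proves \eqref{profile}. We then define
$$u_\e=u\exp\Big(i\sum_\Delta\chi_\Delta p_\Delta\Big),\qquad\chi_\Delta=\min\Big\{1,\ 2-\frac{2\dist(x,\Delta)}{h_\Delta(x)}\Big\}^+.$$
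The added phase is bounded, and its gradient is at most $C/\dist(x,\spt M)$. It belongs to $W^{1,1}_{\rm loc}$, so it does not change the Jacobian.

In both cases $\star Ju_\e=\alpha_nM$, and $u_\e$ satisfies the gradient bound of Proposition \ref{poly}(b) uniformly in $\e$. Outside $\bigcup V'_\Delta$ we have $\dist(x,\spt M)\ge c\min\{1,\dist(x,S)\}$. Since $S$ has codimension $n+1$ and $pn<n+1$, the gradients $\nabla u_\e$ are bounded in $L^n$ on bounded subsets of the complement of $\bigcup V'_\Delta$.

\smallskip\noindent{\em Step 2: the nonlocal energy.} Let $\delta(x)=\dist(x,S\cup\spt M)$. For $\zeta\in(0,1)$ let $\Omega^\zeta$ be the $\zeta$-neighbourhood of $\Omega$. We claim that, for $t\le1$,
\begin{equation}\label{upper}
D_{t,\xi}(u_\e)\le C_\zeta(1+|\xi|)^n+\int_{\Omega^\zeta\cap\{\delta>t\}}|\nabla u_\e\,\xi|^n\,dx.
\end{equation}
If $t|\xi|\ge\zeta$, this follows from $D_{t,\xi}\le Ct^{-n}$. Otherwise, the points of $\Omega$ with $\delta(x)\le t(1+|\xi|)$ form a set of measure at most $Ct^n(1+|\xi|)^n$. For the remaining points the segment $[x,x+t\xi]$ lies in $\Omega^\zeta\cap\{\delta>t\}$, and we use Jensen's inequality along it.

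By \eqref{upper}, $G_t(u_\e)\le C\ell(t)$ uniformly in $\e$. Then \eqref{loc} and \eqref{homot} give $\F_U(J_tu_\e-\alpha_nM)\le C\int_0^t\ell\,ds$ for small $t$. By (H1), $u_\e$ converges to $M$.

By \eqref{mass}, the scales $t>1$ and the first term in \eqref{upper} contribute $o(1)$ to the energy. Integrating \eqref{upper}, we therefore obtain
$$F_\e(u_\e)\le o(1)+\int_{\Omega^\zeta}f_\e(\min\{1,\delta(x)\},\nabla u_\e)\,dx.$$
The points outside $\bigcup V'_\Delta$, and those of $V'_\Delta$ with $|x'|\ge\zeta$, contribute $O(m_\e(1))=o(1)$. At the other points $\delta(x)\le|x'|$ and $x''\in\Delta\cap\Omega^{2\zeta}$. By \eqref{profile},
$$\limsup_\e F_\e(u_\e)\le\sum_\Delta\mathcal H^{d-n}(\Delta\cap\Omega^{2\zeta})\Big(\Psi(\tau_\Delta)+\frac C{\log R}\Big).$$
Letting $\zeta\to0$ proves \eqref{goal}.
\end{proof}

\section{Special kernels}\label{special}
In this section $\kappa_{n,d}$ denotes the constant \eqref{kappa} for the uniform measure on $S^{d-1}$. In particular $\kappa_{2,d}=2\pi/d$.

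\begin{corollary}[One scale]
Let $\rho\ge0$ satisfy $0<\int\rho(\xi)(1+|\xi|)^nd\xi<\infty$. Then the energies \eqref{one} are equi-coercive. If $\rho$ is radial, their $\Gamma$-limit is
$$\kappa_{n,d}\int\rho(\xi)|\xi|^n\,d\xi\ \|M\|.$$
If $n=2$, for any such $\rho$ their $\Gamma$-limit is
$$2\pi\int_\Omega\sqrt{\det(A|_{\tau^\perp})}\,d\|M\|,\qquad A=\int\rho(\xi)\,\xi\otimes\xi\,d\xi.$$
\end{corollary}
\begin{proof}
Take $P_\e=\delta_\e$. Then $I^\theta_\e=\{\e\}$ and $\sigma_\e(\e)=1/(\e\ell(\e))\to\infty$. For $n=2$ we have $A_\e(r)=A/\ell(\e)$ if $r\ge\e$, and $A_\e(r)=0$ otherwise.
\end{proof}
For $n=2$ and radial $\rho$ this gives the constant of \cite{So}, and by Remark \ref{indep} the convergence is the same.

\begin{corollary}[Fractional seminorms]
As $s\to1^-$, the energies
$$(1-s)^2\int_{\Omega\times\Omega}\frac{|u(x)-u(y)|^n}{|x-y|^{d+sn}}\,dx\,dy,\qquad u\in W^{s,n}(\Omega;S^{n-1}),$$
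are equi-coercive and $\Gamma$-converge to $d\alpha_dn^{-2}\kappa_{n,d}\|M\|$ with respect to the convergence $\dd(\star Ju_s-\alpha_nM)\to0$. Here $\star Ju=\lim_{t\to0}J_tu$ is the distributional Jacobian (see \cite{BN}).
\end{corollary}
\begin{proof}
Let $\e=n(1-s)$, let $\beta$ be uniform, and take $d\nu_\e=\Lambda^{-1}t^{\e-1}dt$, where
$$\Lambda=\int_0^\infty\ell(t)t^{\e-1}dt=\e^{-2}+O(1).$$
The double integral equals $d\alpha_d\Lambda F_\e(u)$. We have $P_\e((\e^2,\infty))\le C\e^2|\log\e|^2\to0$. For $r\le\e^2$,
$$\sigma_\e(r)\ge m_\e(r)/r\ge c\,\e r^{\e-1}\ge c/\e.$$
Thus (H1) and \eqref{C} hold. Lemma \ref{scales} with $r=0$ gives $\F_U(\star Ju-J_tu)\le C\e(1+F_\e(u))$ for all $t\le\e^2$. So the two notions of convergence agree on sequences of bounded energy.
\end{proof}
For $n=2$ the constant agrees with that of \cite{CFP1,CFP3}, after a change of the parameter $s$.

\begin{remark}[Loss of compactness]\rm
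Let $P_\e=\frac12(\delta_\e+\delta_{\e'})$ with $\e'=\e'(\e)<\e$. Then $I_\e^\theta=[\e',\e]$, and on this interval
$$2\sigma_\e(r)=\frac1{r\ell(\e')}+\frac{r^{n-1}}{\e^n\ell(\e)}.$$
The two terms are equal at $r=\e(\ell(\e)/\ell(\e'))^{1/n}\in[\e',\e]$, where the minimum is attained up to a constant factor. So the energies are equi-coercive if and only if
$$\e^n|\log\e|\,|\log\e'|^{n-1}\to0.$$
For instance, compactness fails for $n=2$ and $\e'=\exp(-\e^{-2})$.
\end{remark}

\begin{remark}[Anisotropy at two scales]\rm
Let $n=2$, and let $\rho_1,\rho_2$ be comparable kernels as in (H2), with second-moment matrices $A_1,A_2$. Add the convolution energy of $\rho_1$ at scale $\e^2$ to that of $\rho_2$ at scale $\e$, each normalized as in \eqref{one} but with the common factor $1/|\log\e|$. Theorem \ref{main} gives the limit density $\psi_{A_1}+\psi_{A_1+A_2}$. The limit on smooth maps, without the logarithmic factor, depends only on $A_1+A_2$. It therefore does not determine the vortex energy.
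\end{remark}

\end{document}
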